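\documentclass{appolb}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Limits on gluonic excitations at the $\eta'$--nucleon threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
We examine whether the narrow resonance suggested by $\eta'$
photoproduction can be an excitation of the gluonic potential behind the
$\eta'$ mass. We derive lower bounds on the interaction strength needed
for a narrow near threshold resonance in every partial wave, allowing for
non-locality, absorption and a two-pion tail. For an S-wave potential of
range $R$ the bound tends to $15.42/(2\mu R^2)$ at threshold, with $\mu$
the reduced mass, and this constant is optimal. With a core of radius
0.84 fm and a tail of up to 40 MeV, a resonance of any spin and parity
with mass 1899--1904 MeV and width up to 3 MeV needs a core potential
above 435 MeV. The reported S$_{11}$ and D$_{13}$ candidates need more
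than 640 and 720 MeV. The entire gluonic mass term supplies 381 MeV.
Whatever the core dynamics, an $\eta'$ in the pion cloud makes up less
than 15\% of the S$_{11}$ candidate.
\end{abstract}

\section{Introduction}

The $\eta'$ owes much of its mass to gluon topology. In low energy QCD
this physics is described by a potential in the topological charge
density $Q$, which couples to the flavour-singlet meson through the axial
anomaly~\cite{Witten,Veneziano,DiVecchia}. The same potential is at work
inside the nucleon and contributes to the $\eta'$--nucleon and
$\eta'$--nucleus interactions~\cite{BassMoskal}. One may then ask whether
it also leaves a mark on the nucleon resonance spectrum.

Two analyses of the GRAAL~\cite{GRAAL} and A2~\cite{A2} data on
$\gamma p\to\eta' p$ find hints of a narrow state just above the threshold
at 1896.05 MeV. The Bonn--Gatchina fit has a D$_{13}$ with mass
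$M=1900\pm1$ MeV and width $\Gamma<3$ MeV~\cite{Anisovich}. The Mainz fit
has an S$_{11}$ with $M=1902.6\pm1.0$ MeV and $\Gamma=2.1\pm0.5$
MeV~\cite{Tiator}. Neither state is established. Bass~\cite{Bass} has
proposed that such a resonance, most simply an S$_{11}$, might be an
excitation of the $Q$ potential in the pion cloud, kept narrow by the OZI
rule. His argument matches the decay momentum to distances of
1.21--1.85 fm. It leaves open whether the potential can generate the pole.

The general results closest to this question do not decide it. The
effective range expansion shows that narrow S-wave resonances near
threshold are mostly compact~\cite{Hyodo,Matuschek,Kinugawa}, but it cannot
tell whether a given short distance force is able to make the compact
state. Harrell~\cite{Harrell} and Fern\'andez and Lavine~\cite{Fernandez}
proved lower bounds on resonance widths for real local potentials of finite
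range. The $\eta'$--nucleon potential is absorptive and need not be local.
Non-local potentials can trap a particle above threshold with no width at
all~\cite{Martin}.

Here we find how strong a potential must be to produce a narrow state. The
S-wave bound, Eq.~(\ref{main}), and its optimal constant are to our
knowledge new. Together with a bound for the higher partial waves it shows
that, in the class of interactions defined in Section 3, the gluonic mass
term is too weak to generate the resonance for any choice of spin and
parity.

\section{Gluon topology and the $\eta'$--nucleon potential}

The part of the axial U(1) effective Lagrangian~\cite{DiVecchia} that is
quadratic in $Q$ and the singlet field $\eta_0$ is
\begin{equation}
{\cal L}=\frac12(\partial\eta_0)^2-\frac12m_0^2\eta_0^2-c\,Q\eta_0
+\frac{c^2}{2\tilde m_{\eta_0}^2}\,Q^2 .
\end{equation}
Here $m_0^2$ comes from the quark masses, $c$ is fixed by the anomaly and
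$\tilde m^2_{\eta_0}=0.73$ GeV$^2$ is the gluonic mass term. The quark core
and pion cloud of a nucleon modify the last term. A general static
modification replaces $\tilde m^2_{\eta_0}$ by an operator $\hat m^2$,
which may be non-local. Since $Q$ carries no time derivative, its equation
of motion is a constraint,
\begin{equation}
c\,Q=\hat m^2\eta_0 ,
\label{constraint}
\end{equation}
and eliminating $Q$ leaves the mass term $-\frac12\eta_0\hat m^2\eta_0$.

Thus $Q$ brings no state of its own. An excitation of the $Q$ potential is
a singlet meson wave moving in the field of the nucleon. The $\eta'$ sees
the potential
$V_{\rm glue}=\cos^2\theta\,(\hat m^2-\tilde m^2_{\eta_0})/2m_{\eta'}$,
where $\theta$ is the $\eta$--$\eta'$ mixing angle. Suppose that the
gluonic mass term changes by anything from complete removal to doubling,
$0\le\hat m^2\le2\tilde m^2_{\eta_0}$. The operator norm then satisfies
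\begin{equation}
\|V_{\rm glue}\|\le\frac{\tilde m^2_{\eta_0}}{2m_{\eta'}}=381\ {\rm MeV}.
\label{glue}
\end{equation}
For a local potential this norm is just the largest value of $|V(r)|$.

\section{Core and pion cloud in the $\eta'$--nucleon interaction}

Each $J^P$ of the $\eta'p$ system has a single orbital angular momentum
$\ell$. We describe it by the radial equation
\begin{equation}
-u''+\frac{\ell(\ell+1)}{r^2}\,u+Uu=k^2u,\qquad U=2\mu V,\qquad u(0)=0,
\label{radial}
\end{equation}
with reduced mass $\mu=474$ MeV, so that $1/2\mu=41.08$ MeV\,fm$^2$. The
optical potential $V$~\cite{Feshbach} contains $V_{\rm glue}$ along with
any quark exchange terms and the effect of open channels such as $\eta p$.
It may depend on $J^P$. We make three assumptions.

First, $V$ is the sum of a core part and a cloud part. The core part $V_c$
is an arbitrary bounded operator on wavefunctions in $r<R$. It may be
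non-local and of either sign.

Second, the cloud part is local and acts at $r=R+s>R$. One pion exchange is
forbidden for the $\eta'$, so the longest range comes from two pions. We
allow any shape and sign with
\begin{equation}
|V(R+s)|\le V_\pi\,e^{-\nu s},\qquad\nu=2m_\pi=1.4\ {\rm fm}^{-1}.
\label{tail}
\end{equation}

Third, both parts may absorb flux but do not create it. That is,
${\rm Im}\,V(r)\le0$ in the cloud and ${\rm Im}\langle u,V_cu\rangle\le0$ in
the core. In Section 4.1 we relax the core condition to allow for other
hadronic components.

The formulae below hold for general $R$ and $V_\pi$. For numbers we take
the proton charge radius $R=0.84$ fm and $V_\pi=40$ MeV. Nuclear data
indicate that these choices are generous. At first order the $\eta'$ mass
shift in nuclear matter is $\rho_0\int d^3r\,V$ with $\rho_0=0.17$
fm$^{-3}$. A tail saturating Eq.~(\ref{tail}) would alone give a shift of
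size 180 MeV. A uniform core saturating Eq.~(\ref{glue}) would give a
further 160 MeV. The measured reductions are $40\pm6\pm15$ MeV at
ELSA~\cite{Nanova,Metag} and $57.5^{+5.7}_{-27.8}$ MeV at
LEPS2~\cite{Matsumura}. This comparison motivates the input values and is
not used in the derivations.

\section{Gluons and narrow resonances near threshold}

A resonance is a non-zero solution of Eq.~(\ref{radial}) that is purely
outgoing at large $r$, with
\begin{equation}
k=p-i\kappa,\qquad \frac{k^2}{2\mu}=M-m_p-m_{\eta'}-\frac{i}{2}\Gamma,
\qquad 2p\kappa=\mu\Gamma ,
\end{equation}
and $p,\kappa>0$. We take $4\kappa<\nu$ throughout. The window
\begin{equation}
1899\ {\rm MeV}\le M\le1904\ {\rm MeV},\qquad \Gamma\le3\ {\rm MeV}
\label{window}
\end{equation}
covers both candidates with their quoted errors. In it
$|k|^2\le0.2$ fm$^{-2}$ and $\kappa\le0.07$ fm$^{-1}$. The central Mainz
values give $|k|\le0.402$ fm$^{-1}$ and $\kappa\le0.032$ fm$^{-1}$.

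Our result is that, under the assumptions of Section 3, {\it a resonance in
the window (\ref{window}) requires $\|V_c\|$ to exceed the values in
Table~\ref{results}}. Every entry lies above the gluonic limit in
Eq.~(\ref{glue}). We derive the S-wave entries in Sections 4.1 and 4.2 and
the others in Section 4.3.

\begin{table}[t!]
\caption{Lower bounds on the core potential for $R=0.84$ fm and
$V_\pi=40$ MeV. The last column is to be compared with
$\tilde m^2_{\eta_0}=0.73$ GeV$^2$.\label{results}}
\begin{center}
\begin{tabular}{llcc}
\hline
Partial wave & Pole & $\|V_c\|$ (MeV) & $2m_{\eta'}\|V_c\|$ (GeV$^2$)\\
\hline
S$_{11}$ & central Mainz values & 640 & 1.22\\
S$_{11}$ & anywhere in (\ref{window}) & 440 & 0.84\\
P$_{11}$, P$_{13}$ & anywhere in (\ref{window}) & 435 & 0.83\\
D$_{13}$ and all $\ell\ge2$ & anywhere in (\ref{window}) & 720 & 1.37\\
\hline
\end{tabular}
\end{center}
\end{table}

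\subsection{S-wave flux through the pion cloud}

A narrow state leaks slowly. We first show that its wavefunction must
therefore be small in the cloud and at the surface of the core.

For $\ell=0$ write $u(R+s)=Ce^{iks}m(s)$ with $m\to1$ at large $s$. The
function $m$ obeys the Jost integral equation~\cite{Newton}
\begin{equation}
m(s)=1+\int_s^\infty\! dt\ \frac{e^{2ik(t-s)}-1}{2ik}\ U(R+t)\,m(t).
\label{jost}
\end{equation}
The fraction equals $\int_0^{t-s}e^{2ik\tau}d\tau$, so its modulus is at
most $(t-s)e^{2\kappa t}$. Put $w_\pi=2\mu V_\pi$ and
$\gamma=\nu-2\kappa$. Iterating Eq.~(\ref{jost}) gives
\begin{equation}
|m(s)|\le y(s)=\sum_{n\ge0}\frac{1}{(n!)^2}
\left(\frac{w_\pi}{\gamma^2}\,e^{-\gamma s}\right)^{n},
\qquad |m'(s)|\le-y'(s).
\end{equation}
Let $y_0=y(0)$ and $y_1=-y'(0)$. The function $y^2-1$ is a series in
$e^{-\gamma s}$ with positive coefficients and no constant term. Hence
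$y^2-1\le(y_0^2-1)e^{-\gamma s}$, and for every $L>0$
\begin{equation}
2\kappa\int_R^{R+L}\!|u|^2dr\le|C|^2\left(e^{2\kappa L}-F\right),\qquad
F=1-\frac{2\kappa\,(y_0^2-1)}{\nu-4\kappa}.
\label{cloudnorm}
\end{equation}
We need $F>0$, which holds in all the cases below.

As in Ref.~\cite{Harrell}, we relate the width to the current
$j={\rm Im}\,(\bar uu')$. In the cloud Eq.~(\ref{radial}) gives
$j'=({\rm Im}\,U+2p\kappa)|u|^2\le2p\kappa|u|^2$. At large $L$ one has
$j(R+L)=p|C|^2e^{2\kappa L}+o(1)$, because $\gamma>2\kappa$. Integrating
inwards and using Eq.~(\ref{cloudnorm}), the growing exponentials cancel and
\begin{equation}
j(R)\ge p\,|C|^2F .
\label{jlow}
\end{equation}

Let $\|u\|^2=\int_0^R|u|^2dr$. Integrating over the core gives
\begin{equation}
j(R)=2p\kappa\|u\|^2+2\mu\,{\rm Im}\langle u,V_cu\rangle
\le2p\kappa\,(1+\zeta)\,\|u\|^2 ,
\label{jup}
\end{equation}
with $\zeta=0$ under our third assumption. The parameter $\zeta$ lets us
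include other configurations in the core, with Hamiltonian $H$ and coupling
$W$ to $\eta'p$. They add $W^\dagger(E-H)^{-1}W$ to $V_c$, where
$E=k^2/2\mu$. At the pole this term contributes
$\frac12\Gamma\|(E-H)^{-1}Wu\|^2$ to ${\rm Im}\langle u,V_cu\rangle$. So
Eq.~(\ref{jup}) still holds, with $\zeta\|u\|^2$ the probability in the
extra configurations.

Equations (\ref{jlow}) and (\ref{jup}) give
$|C|^2F\le2\kappa(1+\zeta)\|u\|^2$. Rescale the core wavefunction to
$\phi(x)=\sqrt R\,u(Rx)/\|u\|$, which has unit norm on $0<x<1$. Its surface
values $A=\phi(1)$ and $B=\phi'(1)$ then obey
\begin{equation}
|A|\le\epsilon\,y_0,\qquad|B|\le\epsilon R\,(|k|y_0+y_1),\qquad
\epsilon^2=\frac{2\kappa R\,(1+\zeta)}{F}.
\label{AB}
\end{equation}

The same inequalities limit the weight of the cloud. Consider the total
probability inside radius $R+L$, counting $(1+\zeta)\|u\|^2$ for the core.
The fraction of it carried by the $\eta'$ outside the core is
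\begin{equation}
P_{\rm cloud}\le1-Fe^{-2\kappa L}.
\label{share}
\end{equation}
This holds for any $\zeta$ and for a core potential of any strength.

\subsection{S-wave trapping in the core}

A normalised function that vanishes at the origin, and has small value and
slope at the surface, must bend sharply in between. The potential has to
supply this curvature.

Consider first functions with $v(0)=v(1)=v'(1)=0$. Minimising
$\|v''\|/\|v\|$ is the classical problem of a beam hinged at one end and
clamped at the other. The minimiser solves $e''''=\beta^4e$ with the natural
condition $e''(0)=0$. Thus
$e\propto\sin\beta x-(\sin\beta/\sinh\beta)\sinh\beta x$, with $\beta$ the
first positive root of $\tan\beta=\tanh\beta$, and
\begin{equation}
\|v''\|\ge\beta^2\|v\|,\qquad\beta=3.9266\ldots,\qquad\beta^2=15.418\ldots
\label{beam}
\end{equation}

Now split $\phi=h+v$, where
\begin{equation}
h=Ah_0+Bh_1,\qquad h_0=\tfrac12(3x-x^3),\qquad h_1=\tfrac12(x^3-x).
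\end{equation}
The remainder $v$ satisfies the three boundary conditions above. Since
$h''''=0$ and $h''(0)=0$, two integrations by parts give
$\langle h'',v''\rangle=0$. Therefore $\|v''\|\le\|\phi''\|$. With
$\lambda=\|\phi''\|/\beta^2$, Eq.~(\ref{beam}) gives $\|v\|\le\lambda$.

One has $\|h_0\|^2=17/35$ and $\|h_1\|^2=2/105$. For the overlap of $v$
with $h_0$ we use the polynomial $q=(-39x+70x^3-7x^5)/280$. It satisfies
$q''=h_0$, $q(0)=0$ and $\|q\|^2=137/121275$. Integrating by parts again,
\begin{equation}
|\langle h_0,v\rangle|=|\langle q,v''\rangle|\le\beta^2\|q\|\,\lambda
\le0.519\,\lambda .
\end{equation}
Expanding $1=\|h+v\|^2$ now gives $1\le\xi_2^2+2\xi_1\lambda+\lambda^2$, where
\begin{equation}
\xi_1=0.519|A|+0.139|B|,\qquad\xi_2=0.697|A|+0.139|B| .
\end{equation}
This inequality remains true when $|A|$ and $|B|$ are replaced by their
upper bounds in Eq.~(\ref{AB}). Finally, Eq.~(\ref{radial}) in the core
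reads $2\mu R^2V_c\,\phi=\phi''+k^2R^2\phi$. Taking norms we find, for
$\xi_2\le1$,
\begin{equation}
2\mu R^2\,\|V_c\|\ \ge\
\beta^2\left(\sqrt{1+\xi_1^2-\xi_2^2}-\xi_1\right)-|k|^2R^2 .
\label{main}
\end{equation}

Without a tail, $y_0=F=1$ and $y_1=0$. For $\zeta=0$ one then has
$\epsilon^2=2\kappa R$, and the right-hand side of Eq.~(\ref{main}) is
$\beta^2(1-0.519\,\epsilon)+{\cal O}(\epsilon^2+|k|^2R^2)$. It tends to
$\beta^2$ as the pole approaches threshold. An S-wave bound state first
appears at $2\mu R^2\|V_c\|=\pi^2/4$. A narrow resonance therefore needs
6.25 times the strength of a bound state.

The constant $\beta^2$ cannot be improved, even for Hermitian potentials.
To see this, fix a small $k$ and take $e$ positive with unit norm. Let
$\phi$ be the normalised multiple of $e+a(h_0+ikR\,h_1)$, with $a>0$ chosen
so that $|\phi(1)|^2=2\kappa R$. It joins smoothly to $e^{ikr}$ at the
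surface. Put $f=\phi''+k^2R^2\phi$. Then
${\rm Im}\langle\phi,f\rangle=pR\,|\phi(1)|^2-2p\kappa R^2=0$. So
$f=\alpha\phi+\alpha'\chi$ with $\alpha,\alpha'$ real and $\chi$ a unit
vector orthogonal to $\phi$. The scaled reflection
\begin{equation}
2\mu R^2V_c=\alpha\big(|\phi\rangle\langle\phi|-|\chi\rangle\langle\chi|\big)
+\alpha'\big(|\phi\rangle\langle\chi|+|\chi\rangle\langle\phi|\big)
\end{equation}
is Hermitian and maps $\phi$ to $f$. It therefore has a resonance at the
chosen $k$, and its norm is $\|f\|$. Using
$\langle e'',h_i''\rangle=0$ and
$\langle e,h_0\rangle=e'''(1)/\beta^4\simeq0.510$, one finds
$\|f\|=\beta^2(1-0.510\,\epsilon)+{\cal O}(\epsilon^2+|k|^2R^2)$. The
leading term of Eq.~(\ref{main}) is thus exact, and its first correction is
within 2\% of the best possible.

For the $\eta'$ we set $w_\pi=0.974$ fm$^{-2}$ and $\zeta=0$. Each estimate
weakens as $\kappa$ and $|k|$ grow, so it is enough to insert their largest
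values. Table~\ref{steps} lists the steps. Multiplying its last column by
$1/2\mu R^2=58.2$ MeV gives the first two rows of Table~\ref{results}.

\begin{table}[t!]
\caption{Evaluation of Eq.~(\ref{main}), rounded so as to weaken the bound.
The quantities $\kappa$, $|k|$ and $y_1$ are in fm$^{-1}$.\label{steps}}
\begin{center}
\small
\begin{tabular}{lcccccccc}
\hline
 & $\kappa$ & $|k|$ & $y_0$ & $y_1$ & $F$ & $|A|$ & $|B|$ & Bound\\
\hline
Mainz  & 0.032 & 0.402 & 1.625 & 0.947 & 0.917 & 0.395 & 0.327 & 11.1\\
Window & 0.070 & 0.448 & 1.715 & 1.036 & 0.757 & 0.678 & 0.599 & 7.6\\
\hline
\end{tabular}
\end{center}
\end{table}

\subsection{Higher partial waves}

For $\ell\ge1$ the centrifugal barrier keeps a state narrow, and the cost
lies in pulling it down to threshold. Here we use the argument of Birman and
Schwinger~\cite{Birman,Schwinger}, which needs no condition on
${\rm Im}\,V$.

Let $w(r)=w_c=2\mu\|V_c\|$ in the core and $w(R+s)=w_\pi e^{-\nu s}$ outside.
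Then $U=w^{1/2}Kw^{1/2}$ with $\|K\|\le1$. A resonance satisfies
$u=-G_\ell Uu$, where
\begin{equation}
G_\ell(k;r,r')=\frac{rr'}{2}\int_{-1}^1\!dx\,P_\ell(x)\,
\frac{e^{ik\rho}}{\rho},\qquad\rho^2=r^2+r'^2-2rr'x .
\end{equation}
The function $w^{1/2}u$ is square integrable since $\nu>2\kappa$. A
resonance therefore requires $\|w^{1/2}G_\ell\,w^{1/2}\|\ge1$.

At threshold $G_\ell(0)=r_<^{\ell+1}/[(2\ell+1)r_>^\ell]\le r_<^2/3r_>$,
where $r_<$ and $r_>$ are the smaller and larger of $r,r'$. To bound
$G_\ell(k)-G_\ell(0)$ we integrate by parts in $x$ and use
\[
\left|\int_{-1}^x\!P_\ell\right|\le\frac{1-x^2}{2},\qquad
\left|\frac{d}{d\rho}\,\frac{e^{ik\rho}-1}{\rho}\right|
\le\frac{|k|^2}{2}e^{\kappa\rho},\qquad
\int_{-1}^1\!\frac{1-x^2}{\rho}\,dx\le\frac{4}{3r_>}.
\]
The first follows from Legendre's equation and
$|P_\ell'|\le\ell(\ell+1)/2$. The second follows on writing the fraction as
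$ik\int_0^1e^{ik\rho\tau}d\tau$. The third follows from
$1-x^2=\frac23(P_0-P_2)$ and the multipole expansion of $1/\rho$. With
$|d\rho/dx|=rr'/\rho$ and $\rho\le r+r'$ we obtain, for all $\ell\ge1$,
\begin{equation}
|G_\ell(k)-G_\ell(0)|\le\frac{|k|^2}{6}\,r_<^2\,r_>\,e^{\kappa(r+r')} .
\label{dG}
\end{equation}

Now divide $w^{1/2}G_\ell w^{1/2}$ into core, cloud and mixed blocks, with
norms at most $n_c$, $n_\pi$ and $n_m$. On the core, the eigenfunctions of
$G_\ell(0)$ are free waves that match to $r^{-\ell}$ at $R$. Its norm there
is thus $R^2/x_\ell^2$, with $x_\ell$ the first zero of the spherical Bessel
function $j_{\ell-1}$. One has $x_1=\pi$ and $x_\ell>4.493$ for $\ell\ge2$.
The other terms in the diagonal blocks are bounded by rank one kernels,
using $r_<^2/r_>\le(rr')^{1/2}$ and $r_<^2r_>\le(rr')^{3/2}$. For the mixed
blocks we take the Hilbert--Schmidt norm. This gives
\begin{align}
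n_c&=w_c\left(\frac{R^2}{x_\ell^2}
      +\frac{|k|^2R^4}{24}\,e^{2\kappa R}\right),\nonumber\\
n_\pi&=\int_R^\infty\!dr\,w(r)\left(\frac r3
      +\frac{|k|^2}{6}\,r^3e^{2\kappa r}\right),\nonumber\\
n_m^2&=w_c\,\frac{R^5}{5}\int_R^\infty\!dr\,w(r)\left(\frac1{3r}
      +\frac{|k|^2}{6}\,r\,e^{\kappa(R+r)}\right)^2 .
\end{align}
The full norm is at most that of the $2\times2$ matrix of block norms.
Provided $n_\pi<1$, a resonance therefore requires
\begin{equation}
n_c+\frac{n_m^2}{1-n_\pi}\ge1 .
\label{higher}
\end{equation}
Without a tail and for $k\to0$ this becomes $2\mu R^2\|V_c\|\ge x_\ell^2$,
the familiar threshold attained by a square well.

The integrals are elementary apart from the $1/r^2$ term. For this we use
$\int_0^\infty e^{-\nu s}(R+s)^{-2}ds\le1/[R(1+\nu R)]$, which follows by
differentiating $e^{-\nu s}/(R+s)$. Take $|k|^2=0.2$ fm$^{-2}$ and
$\kappa=0.07$ fm$^{-1}$, and measure $w_c$ in fm$^{-2}$. Then
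$n_\pi\le0.606$ and $n_m^2\le0.00679\,w_c$. Also $n_c\le0.0762\,w_c$ for
$\ell=1$ and $n_c\le0.0397\,w_c$ for $\ell\ge2$. Equation (\ref{higher})
gives $w_c>10.70$ and $w_c>17.56$ respectively. This completes
Table~\ref{results}.

\subsection{Photoproduction: $\gamma p\to\eta'p$ and the gluonic
interpretation}

The central Mainz pole needs a core potential equivalent to a change of
more than 1.22 GeV$^2$ in the $\eta'$ mass squared. The Bonn--Gatchina pole
needs more than 1.37 GeV$^2$. Both numbers exceed the gluonic mass term,
and also $m_{\eta'}^2=0.92$ GeV$^2$ itself.

One can instead spread an arbitrary non-local potential over the whole
cloud, by taking $R$ large with no tail. For the central Mainz pole
Eq.~(\ref{main}) then gives $\|V\|>250$ MeV at the pion Compton wavelength
$R=1.41$ fm, and $\|V\|>135$ MeV at $R=1.85$ fm. Equation (\ref{glue})
alone does not exclude these values. However, uniform wells of these radii
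that give a 60 MeV mass shift at first order are only 30 and 13 MeV deep,
a factor of eight to ten less.

The location of the state is constrained whatever the core may be. By
Eq.~(\ref{constraint}) the excitation of $Q$ follows the singlet meson
wave. For the central Mainz pole, Eq.~(\ref{share}) shows that the $\eta'$
between 0.84 and 1.85 fm carries less than 15\% of the probability inside
1.85 fm. Such a state would sit mainly in the core, although its decay
momentum matches the size of the cloud.

The OZI rule does not help. If $\hat m^2$ scales like
$\tilde m^2_{\eta_0}\sim1/N_c$~\cite{Witten}, then
$2\mu R^2\|V_{\rm glue}\|$ vanishes at large $N_c$ and fixed $R$. The
thresholds $\beta^2$ and $x_\ell^2$ do not depend on $N_c$. Weak coupling
can narrow a state that exists already, but $Q$ provides no such state.

A narrow S$_{11}$ remains possible if other hadronic configurations take
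part. The bounds on $|A|$ and $|B|$ scale as $\sqrt{1+\zeta}$. For the
central Mainz pole with $\zeta=2.7$, Eq.~(\ref{main}) still gives
$\|V_c\|>385$ MeV. So if the full core potential at the pole respects
Eq.~(\ref{glue}), then $\zeta>2.7$. More than 70\% of the core probability
must then lie outside the $\eta'p$ channel.

\section{Conclusions}

A narrow S-wave resonance at threshold requires a potential of range $R$ to
have strength at least $15.42/(2\mu R^2)$, however non-local or absorptive
it is, and this number is optimal. With finite width, a two-pion tail and
higher partial waves included, neither removing nor doubling the gluonic
mass term throughout the nucleon core produces a narrow $\eta'p$ state near
1900 MeV.

This conclusion rests on the radial equation (\ref{radial}), the three
assumptions of Section 3 and the stated values of $R$ and $V_\pi$.
Unbounded derivative couplings, and non-local terms linking the core to the
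tail, lie outside that class. Equations (\ref{main}) and (\ref{higher})
give the bounds for other radii and tail strengths. They do not exclude the
resonance itself, and they have no bearing on the separate proposal about
parity doublets in Ref.~\cite{Bass}. Confirmation of a narrow S$_{11}$ in
photoproduction would point to a compact state, formed by dynamics beyond
the gluonic potential that generates the $\eta'$ mass.

\begin{thebibliography}{99}

\bibitem{Witten}
E.~Witten, {\it Nucl. Phys. B} \textbf{156}, 269 (1979)

\bibitem{Veneziano}
G.~Veneziano, {\it Nucl. Phys. B} \textbf{159}, 213 (1979)

\bibitem{DiVecchia}
P.~Di Vecchia and G.~Veneziano, {\it Nucl. Phys. B} \textbf{171}, 253 (1980)

\bibitem{BassMoskal}
S.~D.~Bass and P.~Moskal, {\it Rev. Mod. Phys.} \textbf{91}, 015003 (2019)

\bibitem{GRAAL}
P.~Levi Sandri {\it et al.} [GRAAL], {\it Eur. Phys. J. A} \textbf{51}, 77 (2015)

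\bibitem{A2}
V.~L.~Kashevarov {\it et al.} [A2], {\it Phys. Rev. Lett.} \textbf{118}, 212001 (2017)

\bibitem{Anisovich}
A.~V.~Anisovich {\it et al.}, {\it Phys. Lett. B} \textbf{785}, 626 (2018)

\bibitem{Tiator}
L.~Tiator {\it et al.}, {\it Eur. Phys. J. A} \textbf{54}, 210 (2018)

\bibitem{Bass}
S.~D.~Bass, {\it Gluons in the $\eta'$ and in nucleon resonances},
arXiv:2411.16597

\bibitem{Hyodo}
T.~Hyodo, {\it Phys. Rev. Lett.} \textbf{111}, 132002 (2013)

\bibitem{Matuschek}
I.~Matuschek, V.~Baru, F.-K.~Guo and C.~Hanhart,
{\it Eur. Phys. J. A} \textbf{57}, 101 (2021)

\bibitem{Kinugawa}
T.~Kinugawa and T.~Hyodo, arXiv:2403.12635

\bibitem{Harrell}
E.~M.~Harrell, {\it Commun. Math. Phys.} \textbf{86}, 221 (1982)

\bibitem{Fernandez}
C.~Fern\'andez and R.~Lavine, {\it Commun. Math. Phys.} \textbf{128}, 263 (1990)

\bibitem{Martin}
A.~Martin, {\it Nuovo Cim.} \textbf{7}, 607 (1958)

\bibitem{Feshbach}
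H.~Feshbach, {\it Annals Phys.} \textbf{5}, 357 (1958)

\bibitem{Nanova}
M.~Nanova {\it et al.} [CBELSA/TAPS], {\it Phys. Lett. B} \textbf{727}, 417 (2013)

\bibitem{Metag}
V.~Metag, M.~Nanova and E.~Y.~Paryev,
{\it Prog. Part. Nucl. Phys.} \textbf{97}, 199 (2017)

\bibitem{Matsumura}
Y.~Matsumura {\it et al.} [LEPS2/BGOegg], arXiv:2608.25074

\bibitem{Newton}
R.~G.~Newton, {\it Scattering Theory of Waves and Particles}, 2nd ed.
(Springer, New York, 1982)

\bibitem{Birman}
M.~Sh.~Birman, {\it Mat. Sb.} \textbf{55}, 125 (1961)

\bibitem{Schwinger}
J.~Schwinger, {\it Proc. Nat. Acad. Sci.} \textbf{47}, 122 (1961)

\end{thebibliography}
\end{document}
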